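\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\AS}{\mathcal{L}_\psi}
\newcommand{\oo}{\mathfrak{o}}

\title{Epsilon Factors of Generic Representations of Finite Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

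\begin{document}

\begin{abstract}
We prove that the Shahidi gamma factor of any irreducible generic representation of a Levi subgroup of any connected reductive group over a finite field is, up to an explicit sign, an $\epsilon_0$-factor of Deligne, and hence a product of Gauss sums. There is no restriction on the field or on the center of the group. As an application, we show that the Langlands-Shahidi $L$- and $\epsilon$-factors of generic level zero supercuspidal representations of unramified $p$-adic groups are the Artin factors of their parameters, for every $p$. This includes the exterior cube factors of $\GL_6$, $\GL_7$ and $\GL_8$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

In 1963, Kondo \cite{Kondo} evaluated the Gauss sum of an irreducible representation of $\GL_n(k)$, where $k$ is a finite field, in terms of classical Gauss sums. Macdonald \cite{Macdonald} later recognized the answer as Deligne's $\epsilon_0$-factor of a tamely ramified representation of a Weil group. Ye and Zelingher \cite{YZ} proved the analogous statement for the Rankin-Selberg gamma factor of a pair of cuspidal representations of $\GL_n(k)$ and $\GL_m(k)$ with $n>m$. Soudry and Zelingher \cite{SoudryZelingher} then identified this factor with a finite field version of Shahidi's local coefficient for $\GL_n\times\GL_m\subset\GL_{n+m}$, and the formula was extended to all generic pairs in \cite{Zelingher}. The conjecture of \cite{YZ} on exterior square gamma factors was proved by Jo \cite{Jo}, and its $p$-adic counterpart by Raghunathan \cite{Raghunathan}.

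These results concern particular representations of the dual group of a general linear group, and the proofs in \cite{YZ,Zelingher,Jo} pass through the local Langlands correspondence. In this paper we treat all the cases of the Langlands-Shahidi method at once. We argue in the opposite direction, from the finite field to the local field.

Let $G$ be a connected reductive group over $k=\mathbb{F}_q$, let $P=MN$ be a parabolic subgroup, and let $\sigma$ be an irreducible generic representation of $M(k)$. The standard intertwining operator acts on the Whittaker vector of the induced representation through a scalar $\gamma(\sigma,\psi)$. Suppose that $\sigma$ occurs in the Deligne-Lusztig character of a pair $(S,\theta)$. Our main result, Theorem \ref{thm:main}, is the identity
$$\gamma(\sigma,\psi)=(-1)^{l-l_k}\epsilon_0(\sigma,r^\vee,\psi)=(-1)^{l_k}q^{-\frac l2}\prod_{\beta}\tau\big(\theta_{\beta^\vee}^{-1},\psi_{d(\beta)}\big).$$
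Here $r$ is the adjoint representation of ${}^LM$ on the Lie algebra of the dual unipotent radical, $l=\dim N$, and $l_k$ is the number of reduced relative roots in $N$. The product has one Gauss sum for each Frobenius orbit of roots of $S$ in $N$. The case $G=\GL_{n+m}$ is the theorem of \cite{YZ,Zelingher}.

The $\epsilon_0$-factors are defined in Section \ref{sec:generic}, and the identity is proved in Section \ref{sec:shahidi}. For principal series it reduces to rank one, so the difficulty lies with the other tori $S$. (The recent work of Cass, Gu and Zelingher \cite{CGZ} on Bessel functions of general finite reductive groups deals with principal series.) We write both sides as Mellin transforms of trace functions of complexes on $S$. Over $\overline k$ the two complexes become, up to a shift, the same simple perverse sheaf. The ratio of the two sides is therefore independent of $\theta$, and the Steinberg representation determines it. The idea of reaching nonsplit tori through Frobenius structures on such a sheaf is taken from Braverman and Kazhdan \cite{BK}.

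In Section \ref{sec:levelzero} we turn to an unramified group over a $p$-adic field. Theorem \ref{thm:padic} says that each Langlands-Shahidi $L$- and $\epsilon$-factor of a generic level zero supercuspidal representation is the Artin factor of its tame parameter. For classical groups, the parameters and local factors of level zero representations were studied by Savin \cite{Savin}, Lust and Stevens \cite{LustStevens}, and Girsch and Zelingher \cite{GZ}. For general groups, the closest work known to us is the comparison of Hecke algebras by Solleveld and Xu \cite{SX}. Our theorem covers the exceptional groups, and so it gives the level zero case of the comparison of exterior cube factors considered in \cite{Shahidi12}; see \cite{DengShe} for recent work on that problem. We do not treat ramified groups or representations of positive level.

\section{Generic representations and epsilon factors}\label{sec:generic}

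Fix a non-trivial additive character $\psi$ of $k$. Let $k_d$ be the extension of $k$ of degree $d$, let $\psi_d=\psi\circ\mathrm{Tr}_{k_d/k}$, and let $\Gamma_d$ be the character group of $k_d^\times$. The norm maps define $\Gamma=\varinjlim\Gamma_d$. For $\kappa\in\Gamma_d$ put
$$\tau(\kappa,\psi_d)=-\sum_{x\in k_d^\times}\kappa(x^{-1})\psi_d(x).$$
This is $1$ if $\kappa=1$, and has absolute value $q^{d/2}$ otherwise.

Let $K$ be a $p$-adic field with ring of integers $\oo$, uniformizer $\varpi$ and residue field $k$. We also write $\psi$ for a character of $K$ of conductor $\varpi\oo$ that induces $\psi$ on $k$, and we use the self dual measure. Let $W_K\supset I$ be the Weil and inertia groups, and let $\Fr$ be a geometric Frobenius element, corresponding to $\varpi$. Class field theory identifies $\Gamma$ with the group of tame characters of $I$. If $\rho$ is a representation of $W_K$ with $\rho|_I=\bigoplus_i\bigoplus_{a=0}^{d_i-1}\kappa_i^{q^a}$ and $\kappa_i\in\Gamma_{d_i}$, then Deligne's formula and the Hasse-Davenport relation give
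\begin{equation}\label{eq:deligne}
\epsilon_0(\rho,\psi)=(-1)^{\dim\rho}q^{-\frac{\dim\rho}{2}}\prod_i\tau(\kappa_i,\psi_{d_i}),
\end{equation}
see \cite[Section 5]{Deligne} or \cite[Section 2]{YZ}.

Let $G$ be a connected reductive group over $k$, with a pinning $(B=TU,T,\{x_\alpha\})$ defined over $k$. A superscript $-$ denotes an opposite subgroup. Let $\chi:U\to\Ga$ be the homomorphism, defined over $k$, that satisfies $\chi(x_\alpha(a))=a$ for the absolute simple roots $\alpha$ and vanishes on the other root groups. We abbreviate $\psi(\chi(u))$ to $\psi(u)$. For a simple root $\alpha$, let $\dot s_\alpha$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ under the corresponding map $\SL_2\to G$. Then
\begin{equation}\label{eq:sl2}
\dot s_\alpha x_\alpha(-c^{-1})\in x_\alpha(c)\,\alpha^\vee(c)\,U^-\qquad(c\neq0).
\end{equation}
An element $y$ of the Weyl group is lifted to $\dot y$ by means of a reduced expression.

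Let $P=MN$ be a standard parabolic subgroup defined over $k$. Put $U_M=U\cap M$ and $B_M^-=B^-\cap M$. Let $w=w_Gw_M$ be the product of the longest elements of the Weyl groups of $G$ and $M$. The positive roots that $w$ makes negative are the roots in $N$, so $w$ has length $l=\dim N$. Let $l_k$ be its length in the relative Weyl group; thus $l_k=l$ if $G$ is split. We have $\dot w\in G(k)$, and by \cite[Section 9.3]{Springer},
\begin{equation}\label{eq:compatible}
U\cap\dot wP\dot w^{-1}=\dot wU_M\dot w^{-1},\qquad\chi(\dot wu\dot w^{-1})=\chi(u)\quad(u\in U_M).
\end{equation}

A \emph{Whittaker vector} in a representation of $M(k)$ is a vector on which $U_M(k)$ acts by $\psi$, and similarly for $G(k)$. An irreducible representation is \emph{generic} if it has a non-zero Whittaker vector, which is then unique up to a scalar.

For a maximal torus $S\subset M$ defined over $k$ and a character $\theta$ of $S(k)$, let $R_S^M\theta$ be the Deligne-Lusztig character, normalized so that $R_T^M\theta$ is parabolically induced from $\theta$. Put $e_S=(-1)^{\mathrm{rk}_kM-\mathrm{rk}_kS}$.

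\begin{theorem}[{\cite{DL}, \cite[Chapters 13 and 14]{DM}}]\label{thm:DL}
Every irreducible representation of $M(k)$ occurs in some $R_S^M\theta$, and it determines $(S,\theta)$ up to geometric conjugacy. Each rational Lusztig series contains exactly one generic representation. It occurs with multiplicity $e_S$ in every $R_S^M\theta$ of that series. For $\theta=1$ it is the Steinberg representation $\mathrm{St}$.
\end{theorem}

If $\sigma$ occurs in $R_S^M\theta$, we call $(S,\theta)$ a \emph{datum} for $\sigma$. For a cocharacter $\nu\in X_*(S)$ defined over $k_d$, define $\theta_\nu\in\Gamma_d$ by
$$\theta_\nu(x)=\theta\big(N_{k_d/k}(\nu(x))\big).$$
The map $\nu\mapsto\theta_\nu$ is a homomorphism $X_*(S)\to\Gamma$. Conjugating $S$ to $T$ in $M(\overline k)$, we identify $X_*(S)$ with $X^*(\widehat T)$ and obtain a tame homomorphism $\varphi_\theta:I\to\widehat T$. Its $\widehat M$-conjugacy class depends only on $\sigma$.

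A \emph{tame parameter for $\sigma$} is a parameter $\varphi:W_K\to{}^LM=\widehat M\rtimes\langle\Fr\rangle$ whose restriction to $I$ lies in this class. One such parameter is obtained by sending $\Fr$ to any element of $N_{\widehat M}(\widehat T)\rtimes\Fr$ that acts on $\widehat T$ as $\Fr$ acts on the dual torus of $S$. The next definition follows \cite[Section 3]{YZ}.

\begin{definition}
For a representation $r$ of ${}^LM$, put $\epsilon_0(\sigma,r,\psi)=\epsilon_0(r\circ\varphi,\psi)$, where $\varphi$ is a tame parameter for $\sigma$.
\end{definition}

By \eqref{eq:deligne}, the choice of $\varphi$ does not matter. From now on $r$ is the adjoint representation on $\mathrm{Lie}\,\widehat N$. Its weights are the coroots $\beta^\vee$, for $\beta$ in the set $\Phi(N,S)$ of roots of $S$ in $N$. Let $\Omega$ be a set of representatives for the Frobenius orbits in $\Phi(N,S)$, and let $d(\beta)$ be the size of the orbit of $\beta$. Then
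\begin{equation}\label{eq:epsilon0}
\epsilon_0(\sigma,r^\vee,\psi)=(-1)^lq^{-\frac l2}\prod_{\beta\in\Omega}\tau\big(\theta_{\beta^\vee}^{-1},\psi_{d(\beta)}\big).
\end{equation}

\section{Shahidi gamma factors}\label{sec:shahidi}

In this section we define the Shahidi gamma factor of a generic representation of $M(k)$ and compare it with \eqref{eq:epsilon0}.

\subsection{Intertwining operators}
Let $V$ be a representation of $M(k)$. By the Bruhat decomposition, a Whittaker vector $f$ of $\Ind_{P(k)}^{G(k)}V$ is supported on the open cell $P(k)\dot w^{-1}U(k)$, and $f\mapsto f(\dot w^{-1})$ is a bijection onto the Whittaker vectors of $V$.

Let $\sigma$ be irreducible and generic, with Whittaker vector $v\neq0$. Let $f_\sigma$ be the Whittaker vector of the induced representation with $f_\sigma(\dot w^{-1})=v$. Let $P'=M'N'$ be the standard parabolic subgroup $\dot wP^-\dot w^{-1}$, and transport $\sigma$ to $M'(k)$ by $\dot w$. The intertwining operator
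$$(Af)(g)=q^{-\frac l2}\sum_{\overline n\in N^-(k)}f(\overline n\dot w^{-1}g)$$
takes $f_\sigma$ to a Whittaker vector of the representation induced from $P'(k)$. This vector is determined by its value at $\dot w$, which is a multiple of $v$.

\begin{definition}\label{defn:gamma}
The Shahidi gamma factor $\gamma(\sigma,\psi)$, relative to $G$ and $P$, is defined by
$$q^{-\frac l2}\sum_{\overline n\in N^-(k)}f_\sigma(\overline n)=\gamma(\sigma,\psi)\,v.$$
\end{definition}

For $G=\GL_{n+m}$ this is the factor of \cite{SoudryZelingher}, up to a power of $q$ and values of central characters at $-1$. Its relation to the Rankin-Selberg gamma factor is established there.

We first express $\gamma(\sigma,\psi)$ through Deligne-Lusztig characters. Put
$$Z=\{u\in U:u\dot w\in N^-MN\},$$
and let $\mu(u)$ be the $M$-component of $u\dot w$. For $u_1,u_2\in U_M$ we have
\begin{equation}\label{eq:equivariance}
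\mu(u_1u\,\dot wu_2\dot w^{-1})=u_1\mu(u)u_2,\qquad\chi(u_1u\,\dot wu_2\dot w^{-1})=\chi(u_1)+\chi(u)+\chi(u_2).
\end{equation}

\begin{lemma}\label{lem:trace}
If $(S,\theta)$ is a datum for the generic representation $\sigma$, then
$$q^{\frac l2}|U_M(k)|\,\gamma(\sigma,\psi)=e_S\sum_{u\in Z(k)}\psi(u)^{-1}(R_S^M\theta)(\mu(u)).$$
\end{lemma}

\begin{proof}
Consider the elements
$$E=\sum_{u\in Z(k)}\psi(u)^{-1}\mu(u),\qquad e_\psi=|U_M(k)|^{-1}\sum_{u\in U_M(k)}\psi(u)^{-1}u$$
of the group algebra of $M(k)$. By \eqref{eq:equivariance}, $E=e_\psi Ee_\psi$. Hence $E$ acts by zero in every irreducible representation that is not generic, and $\sigma(E)v=\mathrm{tr}\,\sigma(E)\cdot v$. By Theorem \ref{thm:DL}, the right hand side of the lemma is $\mathrm{tr}\,\sigma(E)$.

For $u\in Z(k)$, let $\overline n$ be the unique element of $N^-(k)$ with $\overline nu\dot w\in P(k)$. Then $f_\sigma(\overline n)=\psi(u)^{-1}\sigma(\mu(u))v$. The map $u\mapsto\overline n$ has image $N^-(k)\cap P(k)\dot w^{-1}U(k)$. By \eqref{eq:compatible}, its fibers are cosets of $\dot wU_M(k)\dot w^{-1}$. Thus $\sigma(E)v=|U_M(k)|\sum_{\overline n}f_\sigma(\overline n)$.
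\end{proof}

\subsection{Gauss sums}
Fix a prime $\ell\nmid q$ and an isomorphism $\Ql\cong\C$. All functors are derived. For a regular function $f$ on a variety $X$, let $\AS(f)$ be the pull back by $f$ of the Artin-Schreier sheaf. We will use the following observation twice.
\begin{itemize}
\item[$(*)$] If $\Ga$ acts on $X$ over $\overline k$ and $f(a\cdot x)=f(x)\pm a$, then $R\Gamma_c(X,\AS(f))=0$.
\end{itemize}
Indeed, $X\cong\Ga\times f^{-1}(0)$, and the K\"unneth formula applies.

In this subsection we work over $\overline k$. For $y$ in the Weyl group, let $\Phi_y=\{\beta>0:y\beta<0\}$ and define
$$p_y:\Gm^{\Phi_y}\to T,\quad(c_\beta)\mapsto\prod_\beta\beta^\vee(c_\beta),\qquad\mathcal H_y=p_{y!}\,\AS\Big(\sum_\beta c_\beta\Big).$$
The next lemma is due to Braverman and Kazhdan \cite[Section 4]{BK}. We include a proof.

\begin{lemma}\label{lem:simple}
$\mathcal H_w[l]$ is a simple perverse sheaf on $T$.
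\end{lemma}

\begin{proof}
Write $p=p_w$, and let $H\subset\Gm^l$ be its reduced kernel. The map $\Gm^l/H\to T$ is finite and radicial, so we may replace $T$ by $\Gm^l/H$. Then $p$ is smooth and surjective.

The sum $\delta$ of the roots in $N$ satisfies $\langle\delta,\beta^\vee\rangle>0$ for all $\beta\in\Phi_w$. Since $\prod c_\beta^{\langle\delta,\beta^\vee\rangle}=1$ on $H$, the group $H$ is closed in $\mathbb A^l$. By base change, $p^*\mathcal H_w[l+\dim H]$ is the restriction to $\Gm^l$ of the Fourier transform of the constant perverse sheaf on $H\subset\mathbb A^l$.

The Fourier transform is an equivalence on perverse sheaves \cite[Section 1.3]{Laumon}. Hence this transform is a direct sum of pairwise non-isomorphic simple objects, indexed by the components of $H$. Translation by $H$ permutes their isomorphism classes transitively. We have $\mathcal H_w\neq0$, because $R\Gamma_c(T,\mathcal H_w)=R\Gamma_c(\Gm,\AS)^{\otimes l}$ is one-dimensional. So all the summands have non-zero restrictions to $\Gm^l$, and these restrictions are simple and pairwise non-isomorphic.

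It follows that $\mathcal H_w[l]$ is perverse. A non-zero subobject of $\mathcal H_w[l]$ pulls back to a sum of some of the summands, and this sum is isomorphic to each of its $H$-translates. It therefore contains all of them.
\end{proof}

Put $Y_y=B\cap U^-\dot yU^-$. For $b=ut\in B$ with $u\in U$ and $t\in T$, write $\chi(b)=\chi(u)$ and $\pi(b)=t$.

\begin{lemma}\label{lem:cell}
For every $y$, we have $(\pi|_{Y_y})_!\,\AS(\chi)\cong\mathcal H_y$.
\end{lemma}

\begin{proof}
We use induction on the length of $y$; for $y=1$ the variety $Y_y$ is a point. Write $y=s_\alpha y'$ with $y'$ shorter than $y$. Then $\Phi_y=\Phi_{y'}\sqcup\{\beta\}$, where $\beta=y'^{-1}\alpha$, and
$$\mathbb A^1\times U^-\dot y'U^-\to U^-\dot yU^-,\qquad(a,g)\mapsto\dot s_\alpha x_\alpha(a)g$$
is an isomorphism.

The closed subset $a=0$ of $Y_y$ is $B\cap\dot s_\alpha U^-\dot y'U^-$. It is stable under left multiplication by $x_\alpha(c)$, since $\dot s_\alpha^{-1}x_\alpha(c)\dot s_\alpha\in U^-$. This action preserves $\pi$ and adds $c$ to $\chi$. By $(*)$, this subset contributes nothing to the direct image.

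By \eqref{eq:sl2}, the open subset $a\neq0$ consists of the elements $x_\alpha(c)\alpha^\vee(c)b$ with $c=-a^{-1}$ and $b\in Y_{y'}$. Since $\alpha^\vee(c)\dot y'=\dot y'\beta^\vee(c)$, the map $b\mapsto b'=\alpha^\vee(c)b\beta^\vee(c)^{-1}$ is an automorphism of $Y_{y'}$. Therefore
$$(c,b')\mapsto x_\alpha(c)\,b'\,\beta^\vee(c)$$
is an isomorphism from $\Gm\times Y_{y'}$ onto the open subset. In these coordinates $\chi$ is $c+\chi(b')$ and $\pi$ is $\pi(b')\beta^\vee(c)$. The lemma follows from the induction hypothesis and the K\"unneth formula.
\end{proof}

\subsection{Comparison with epsilon factors}
Let $S\subset M$ be a maximal torus defined over $k$. Choose a Borel subgroup $B_S\supset S$ of $M$ over $\overline k$, and consider the proper map
$$\widetilde M=\{(m,hB_S):h^{-1}mh\in B_S\}\to M\times S$$
that sends $(m,hB_S)$ to $m$ and the $S$-component of $h^{-1}mh$. Let $\mathcal G_S$ be the direct image of $\Ql$.

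Since the Grothendieck-Springer map is small, $\mathcal G_S[\dim M]$ is the intersection complex of the closure of
$$\{(hth^{-1},t):h\in M,\ t\in S\text{ strongly regular}\}.$$
This subvariety is defined over $k$ even when $B_S$ is not. Hence $\mathcal G_S$ has a unique Frobenius structure extending the trivial one on the subvariety. Let $g_S$ be its trace function.

Tensoring $\mathcal G_S$ with the rank one local system of $\theta$ and pushing forward to $M$ gives Lusztig's induced complex, up to a shift, with its usual Frobenius structure. The trace function of that complex is known.

\begin{theorem}[Lusztig, Shoji]\label{thm:LS}
For all $q$, all $\theta$ and all $m\in M(k)$,
$$(R_S^M\theta)(m)=\sum_{t\in S(k)}g_S(m,t)\theta(t).$$
\end{theorem}

The character formulas \cite[Theorem 4.2]{DL} and \cite[Theorem 8.5]{Lusztig85} reduce this to the equality of the two kinds of Green functions. That equality was proved in \cite{Lusztig90} under a restriction on $q$, and in \cite[II, Theorem 5.5]{Shoji} in general.

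Let $\mathrm{pr}:Z\times S\to S$ be the projection, and define a complex on $S$, with Frobenius structure, by
$$\mathcal K_S=\mathrm{pr}_!\big((\mu\times\mathrm{id})^*\mathcal G_S\otimes\AS(-\chi)\big).$$
Let $\sigma_\theta$ be the generic representation with datum $(S,\theta)$. Lemma \ref{lem:trace}, Theorem \ref{thm:LS} and the trace formula give
\begin{equation}\label{eq:mellin}
q^{\frac l2}|U_M(k)|\,\gamma(\sigma_\theta,\psi)=e_S\sum_{t\in S(k)}\mathrm{tr}(\Fr_t,\mathcal K_S)\,\theta(t).
\end{equation}

\begin{proposition}\label{prop:geometric}
Identify $(S,B_S)$ with $(T,B_M^-)$ by conjugation in $M(\overline k)$, and put $a=\dim U_M$. Then over $\overline k$,
$$\mathcal K_S\cong(\pi|_{Y_w})_!\,\AS(\chi)[-2a](-a).$$
If $(S,B_S)=(T,B_M^-)$, this isomorphism respects the Frobenius structures.
\end{proposition}

\begin{proof}
By base change, $\mathcal K_S$ is the direct image with compact supports of $\AS(-\chi(u))$ under
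$$X=\{(u,hB_M^-)\in Z\times M/B_M^-:h^{-1}\mu(u)h\in B_M^-\}\to T,$$
where the map takes the $T$-component of $h^{-1}\mu(u)h$.

Suppose that $hB_M^-$ lies outside the open $U_M$-orbit. Then $U_M\cap hB_M^-h^{-1}$ contains a $U_M$-conjugate of a simple root group of $M$. Let this copy of $\Ga$ act on $u$ by left multiplication. By \eqref{eq:equivariance}, the action preserves the fiber of $X$ over $hB_M^-$ and the map to $T$, and it translates $\chi$. By $(*)$, the direct image to $M/B_M^-\times T$ vanishes at all points above $hB_M^-$. We may therefore replace $X$ by its part $X^0$ above the open orbit.

Put $Z^0=\{u\in Z:\mu(u)\in B_M^-\}$. By \eqref{eq:equivariance},
$$U_M\times Z^0\to X^0,\qquad(u_1,u)\mapsto\big(u_1u\,\dot wu_1^{-1}\dot w^{-1},\,u_1B_M^-\big)$$
is an isomorphism, and neither $\chi$ nor the map to $T$ depends on $u_1$. The factor $U_M$ contributes $[-2a](-a)$.

Finally, $u\in U$ lies in $Z^0$ if and only if $u\dot w\in tU^-N$ for some $t\in T$, and then $t$ is the $T$-component of $\mu(u)$. The condition can be rewritten as $u^{-1}t\in\dot wNU^-=U^-\dot wU^-$. Thus $u\mapsto u^{-1}t$ is an isomorphism $Z^0\to Y_w$ over $T$, and it carries $-\chi$ to $\chi$.

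If $(S,B_S)=(T,B_M^-)$, then $\widetilde M$, $X$, $X^0$ and both isomorphisms of varieties are defined over $k$. This gives the last assertion.
\end{proof}

We can now fix the normalization.

\begin{lemma}\label{lem:steinberg}
$\gamma(\mathrm{St},\psi)=(-1)^{l_k}q^{-\frac l2}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:mellin} and Proposition \ref{prop:geometric} with $(S,\theta)=(T,1)$. We get
$$q^{\frac l2}\gamma(\mathrm{St},\psi)=\sum_{b\in Y_w(k)}\psi(\chi(b)).$$
Let $f$ be the function on $G(k)/B^-(k)$ that is supported on the open $U(k)$-orbit and is given there by $f(uB^-)=\psi(u)$. The map $b\mapsto bB^-$ identifies $Y_w$ with $(UB^-\cap B^-\dot wB^-)/B^-$. So the sum is $(T_wf)(B^-)$, where $T_w$ is the standard basis element of the Hecke algebra of $(G(k),B^-(k))$.

Up to a scalar, $f$ is the only function with $f(ug)=\psi(u)f(g)$ for $u\in U(k)$. It is therefore an eigenfunction of the Hecke algebra. Let $s$ be a simple reflection of the relative Weyl group, and let $U_s$ be the intersection of $U$ with the corresponding standard Levi subgroup. The eigenvalue of $T_s$ is
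$$(T_sf)(B^-)=\sum_{1\neq u\in U_s(k)}\psi(u)=-1.$$
Since $T_w$ is a product of $l_k$ such operators, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a connected reductive group over a finite field $k$, let $P=MN$ be a standard parabolic subgroup, and let $\sigma$ be an irreducible generic representation of $M(k)$ with datum $(S,\theta)$. Then
$$\gamma(\sigma,\psi)=(-1)^{l-l_k}\epsilon_0(\sigma,r^\vee,\psi)=(-1)^{l_k}q^{-\frac l2}\prod_{\beta\in\Omega}\tau\big(\theta_{\beta^\vee}^{-1},\psi_{d(\beta)}\big).$$
\end{theorem}

\begin{proof}
Consider the homomorphism of tori over $k$
$$p_S:\prod_{\beta\in\Omega}\mathrm{Res}_{k_{d(\beta)}/k}\Gm\to S,\qquad(c_\beta)\mapsto\prod_\beta N_{k_{d(\beta)}/k}\big(\beta^\vee(c_\beta)\big),$$
and put $\mathcal H_S=p_{S!}\,\AS\big(\sum_\beta\mathrm{Tr}_{k_{d(\beta)}/k}\,c_\beta\big)$. For every character $\theta$ of $S(k)$, the trace formula gives
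\begin{equation}\label{eq:mellin2}
\sum_{t\in S(k)}\mathrm{tr}(\Fr_t,\mathcal H_S)\,\theta(t)=(-1)^{|\Omega|}\prod_{\beta\in\Omega}\tau\big(\theta_{\beta^\vee}^{-1},\psi_{d(\beta)}\big).
\end{equation}

Since $M$ normalizes $N$, the identification of $S$ with $T$ carries $\Phi(N,S)$ to $\Phi_w$. Over $\overline k$ it therefore carries $\mathcal H_S$ to $\mathcal H_w$. By Proposition \ref{prop:geometric} and Lemma \ref{lem:cell}, the complexes $\mathcal K_S$ and $\mathcal H_S[-2a]$ are isomorphic over $\overline k$. By Lemma \ref{lem:simple} and Schur's lemma, their Frobenius structures differ by a scalar, so their trace functions are proportional.

Comparing \eqref{eq:mellin} with \eqref{eq:mellin2}, we find a constant $c_S$ such that
$$\gamma(\sigma_\theta,\psi)=c_S\prod_{\beta\in\Omega}\tau\big(\theta_{\beta^\vee}^{-1},\psi_{d(\beta)}\big)\qquad\text{for all }\theta.$$
Take $\theta=1$. Every Gauss sum is then $1$, and $\sigma_\theta=\mathrm{St}$, whatever the torus $S$ is. Hence $c_S=(-1)^{l_k}q^{-l/2}$ by Lemma \ref{lem:steinberg}. The expression as an $\epsilon_0$-factor follows from \eqref{eq:epsilon0}.
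\end{proof}

\begin{corollary}
The factor $\gamma(\sigma,\psi)$ depends only on the geometric Lusztig series of $\sigma$. Its absolute value is $q^{-b/2}$, where $b$ is the number of $\beta\in\Phi(N,S)$ with $\theta_{\beta^\vee}=1$.
\end{corollary}

\begin{proof}
The geometric series determines the conjugacy class of $\varphi_\theta$, and hence $\epsilon_0(\sigma,r^\vee,\psi)$. The second assertion follows from the absolute values of the Gauss sums.
\end{proof}

\textbf{Example.} For the Siegel Levi subgroups of $\SO_{2n}$, $\SO_{2n+1}$ and $\mathrm U_{2n}$, the representation $r$ is the exterior square, the symmetric square and an Asai representation, respectively. So Theorem \ref{thm:main} realizes these three $\epsilon_0$-factors by intertwining operators, for all generic representations and in every characteristic. For instance, let $G=\SO_{2n+1}$ with $n=2m+1$, and let $\sigma$ be the cuspidal representation of $\GL_n(k)$ attached to a regular character $\kappa\in\Gamma_n$. Then
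$$\gamma(\sigma^\vee,\psi)=(-1)^{\binom{n+1}{2}}q^{-\frac12\binom{n+1}{2}}\prod_{i=0}^m\tau\big(\kappa^{1+q^i},\psi_n\big).$$

\section{Level zero representations}\label{sec:levelzero}

Let $G$ now be a pinned reductive group over $\oo$, so that its generic fiber is an arbitrary unramified group over $K$. Let $P=MN$ be a standard \emph{maximal} parabolic subgroup. We keep the earlier notation for both fibers. Let $G_+$ and $M_+$ be the kernels of reduction on $G(\oo)$ and $M(\oo)$.

Let $\widetilde\alpha$ be the multiple of the sum of the roots in $N$ that takes the value $1$ on the simple coroots outside $M$. The \emph{degree} of a coroot $\beta^\vee$ is $\langle\widetilde\alpha,\beta^\vee\rangle$. We have $r=\bigoplus_{j\geq1}r_j$, where the space $V_j$ of $r_j$ is the sum of the root spaces of degree $j$. For a representation $\Sigma$ of $M(K)$, put $\Sigma_s=\Sigma\otimes|\widetilde\alpha|^s$.

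\subsection{Local coefficients}
Let $\Sigma$ be irreducible, with a non-zero $\psi$-Whittaker functional $\lambda$. Give $N(\oo)$, $N'(\oo)$ and $N^-(\oo)$ the volume $q^{l/2}$. For $f$ in the normalized induction of $\Sigma_s$, put
$$(A_sf)(g)=\int_{N^-(K)}f(\overline n\dot w^{-1}g)\,d\overline n,\qquad\Lambda(f)=\int_{N'(K)}\lambda\big(f(\dot w^{-1}n)\big)\psi(n)^{-1}dn.$$
Define $\Lambda'$ on the target of $A_s$ in the same way, with $N$ and $\dot w$ in place of $N'$ and $\dot w^{-1}$. The local coefficient is defined by $\Lambda=C(s,\Sigma)\,\Lambda'\circ A_s$.

We need the following properties of the factors $\gamma(s,\Sigma,r_j,\psi)$ constructed by Shahidi \cite{Shahidi90}. Some authors interchange $r_j$ and $r_j^\vee$; our labeling is fixed by (S1).
\begin{enumerate}
\item[(S1)] There are $c\in\C^\times$ and a central element $z\in M(\oo)$, independent of $s$ and $\Sigma$, such that
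$$C(s,\Sigma)=c\,\omega_\Sigma(z)\prod_j\gamma(js,\Sigma,r_j,\psi).$$
Here $\omega_\Sigma$ is the central character, and $c$ and $z$ absorb the choices of measures, of Weyl group representatives and of $\psi^{\pm1}$. For an irreducible principal series, the product is the corresponding product of Artin factors. See \cite[Theorem 3.5]{Shahidi90} and \cite{KeysShahidi}.

\item[(S2)] Let $j\geq2$ and $r_j\neq0$. Consider the unramified group whose coroots are those of $G$ of degree divisible by $j$. It has $M$ as a maximal Levi subgroup, with a unipotent radical of dimension less than $l$. Let $r_1'$ be its first representation. There is a purely imaginary $s_j$ such that $r_j\cong r_1'\otimes\lVert\cdot\rVert^{s_j}$ and $\gamma(s,\Sigma,r_j,\psi)=\gamma(s+s_j,\Sigma,r_1',\psi)$. This is the inductive construction of the factors \cite[Sections 4 and 5]{Shahidi90}.

\item[(S3)] If $\Sigma$ is unitary and supercuspidal, then
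$$L(s,\Sigma,r_j)=\prod_{i=1}^{D_j}(1-a_iq^{-s})^{-1},\qquad\gamma(s,\Sigma,r_j,\psi)=\zeta q^{m(\frac12-s)}\prod_{i=1}^{D_j}\frac{1-a_iq^{-s}}{1-a_i^{-1}q^{s-1}},$$
with $|a_i|=|\zeta|=1$ and $m\in\mathbb Z$ \cite[Section 7]{Shahidi90}.

\item[(S4)] For such $\Sigma$, the function $Q(s)=\prod_jL(js,\Sigma,r_j)^{-1}$ has only simple zeros. If $Q(s)=0$, then $w$ normalizes $M$ and $w\Sigma_s\cong\Sigma_s$ \cite[Corollaries 3.6 and 7.6]{Shahidi90}.
\end{enumerate}

We say that $\Sigma$ \emph{lies over} $\sigma$ if $\sigma$ is an irreducible $M(k)$-subrepresentation of $\Sigma^{M_+}$ on which $\lambda$ is non-zero. Then $\sigma$ is generic, and we scale its Whittaker vector so that $\lambda(v)=1$.

\begin{lemma}\label{lem:limit}
If $\Sigma$ lies over $\sigma$, then $C(s,\Sigma)^{-1}\to\gamma(\sigma,\psi)$ as $\mathrm{Re}\,s\to+\infty$.
\end{lemma}

\begin{proof}
Let $f$ be an element of the induced representation that is fixed by $G_+$ and on which $U(\oo)$ acts by $\psi$. Its restriction to $G(\oo)$ is a Whittaker vector of $\Ind_{P(k)}^{G(k)}\Sigma^{M_+}$, so it is supported above the open cell. The point $P\dot w^{-1}n$, with $n\in N'(K)$, reduces into the open cell if and only if $n\in N'(\oo)$. Hence
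\begin{equation}\label{eq:jacquet}
\Lambda(f)=q^{\frac l2}\lambda\big(f(\dot w^{-1})\big).
\end{equation}
The same argument applies to $\Lambda'$, and it does not use the maximality of $P$.

Let $f_s$ be the vector whose restriction to $G(\oo)$ is the inflation of $f_\sigma$. Applying \eqref{eq:jacquet} to $f_s$ and to $A_sf_s$, we get for large $\mathrm{Re}\,s$
\begin{equation}\label{eq:integral}
C(s,\Sigma)^{-1}=\lambda\big((A_sf_s)(\dot w)\big)=\int_{N^-(K)}\lambda_+\big(f_s(\overline n)\big)\,d\overline n.
\end{equation}
Here $\lambda_+$ is the smooth functional obtained by averaging $\lambda$ over $M_+$, and the integral converges absolutely.

Write $\overline n\in m(\overline n)N(K)G(\oo)$ with $m(\overline n)\in M(K)$. Then $f_s(\overline n)=|\widetilde\alpha|(m(\overline n))^sf_0(\overline n)$. We have $|\widetilde\alpha|(m(\overline n))\leq1$, with equality exactly on $N^-(\oo)$. By dominated convergence, \eqref{eq:integral} tends to the integral over $N^-(\oo)$, which is $\gamma(\sigma,\psi)$.
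\end{proof}

\begin{proposition}\label{prop:limit}
Suppose that $\Sigma$ lies over $\sigma$, and let $\varphi$ be a tame parameter for $\sigma$. Then for every $j$,
$$\lim_{\mathrm{Re}\,s\to+\infty}\gamma(s,\Sigma,r_j,\psi)=\lim_{\mathrm{Re}\,s\to+\infty}\gamma(s,r_j\circ\varphi,\psi)=\epsilon_0(\sigma,r_j^\vee,\psi^{-1})^{-1}.$$
\end{proposition}

\begin{proof}
For a tame representation $(\rho,V)$ of $W_K$ we have $\epsilon(s,\rho,\psi)=\epsilon_0(\rho,\psi)\det(-q^{-s}\Fr,V^I)^{-1}$. It follows that $\gamma(s,\rho,\psi)\to\epsilon_0(\rho,\psi)$ as $\mathrm{Re}\,s\to-\infty$. The relation $\gamma(s,\rho,\psi)\gamma(1-s,\rho^\vee,\psi^{-1})=1$ then gives the second equality.

Replacing $\psi$ by $\psi^{-1}$ multiplies \eqref{eq:epsilon0} by $\omega_\sigma(z_0)$, where $z_0=\prod_{\beta\in\Phi_w}\beta^\vee(-1)$ is central in $M$. By Lemma \ref{lem:limit}, Theorem \ref{thm:main} and (S1), there are therefore a constant $c'$ and a central element $z'\in M(k)$, independent of $\Sigma$, such that
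$$\lim_{\mathrm{Re}\,s\to+\infty}\prod_j\frac{\gamma(js,\Sigma,r_j,\psi)}{\gamma(js,r_j\circ\varphi,\psi)}=c'\omega_\sigma(z').$$

Any character $\theta$ of $T(k)$ lifts to a tame character of $T(K)$ that induces irreducibly to $M(K)$. By \eqref{eq:jacquet} for the Borel subgroup of $M$, this principal series lies over the generic representation with datum $(T,\theta)$. So (S1) gives $c'\theta(z')=1$ for all $\theta$. Hence $c'=1$ and $z'=1$.

By (S2) and induction on $l$, each factor of the product with $j\geq2$ tends to $1$. The factor with $j=1$ then does as well.
\end{proof}

\subsection{Supercuspidal representations}
Let $\sigma$ be generic and cuspidal, with datum $(S,\theta)$. Let $A_M$ be the maximal split central torus of $M$.

\begin{lemma}\label{lem:nonsingular}
We have $X_*(S)^{\Fr}=X_*(A_M)$, and $\theta_{\alpha^\vee}\neq1$ for every root $\alpha$ of $S$ in $M$. The datum is unique up to conjugation by $M(k)$.
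\end{lemma}

\begin{proof}
If $S$ lies in a Levi factor of a proper parabolic $k$-subgroup, then $R_S^M\theta$ has no cuspidal constituent. So every datum for $\sigma$ has an elliptic torus, which is the first assertion.

By Theorem \ref{thm:DL}, the data for $\sigma$ correspond to the maximal $k$-tori of the connected centralizer of a semisimple element in the dual group of $M$ over $k$. The roots of this centralizer are the coroots $\alpha^\vee$ of $M$ with $\theta_{\alpha^\vee}=1$. If it had a root, its derived group would contain a non-trivial split torus, and some datum would not be elliptic. So the centralizer is a torus, and the other assertions follow.
\end{proof}

Let $\omega$ be a unitary character of $A_M(K)$ that agrees with $\omega_\sigma$ on $A_M(\oo)$. The compactly induced representation
$$\Sigma=\Sigma(\sigma,\omega)=\mathrm{ind}_{A_M(K)M(\oo)}^{M(K)}(\omega\cdot\sigma)$$
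is irreducible and supercuspidal. Integrating the Whittaker functional of $\sigma$ over $U_M(K)$ against $\psi^{-1}$ shows that $\Sigma$ is generic and lies over $\sigma$. Every unitary generic level zero supercuspidal representation has this form, for a suitable pinning \cite[Section 6.1]{DR}.

We attach to $\Sigma$ the tame parameter $\varphi=\varphi_\Sigma$ determined by the following conditions:
\begin{enumerate}[(i)]
\item $\varphi|_I=\varphi_\theta$;
\item $\varphi(\Fr)$ normalizes $\widehat T$ and acts on it as $\Fr$ acts on the dual torus of $S$;
\item $\nu(\varphi(\Fr))=\omega(\nu(\varpi))$ for all $\nu\in X_*(A_M)$.
\end{enumerate}
In (iii), $\nu$ is viewed as a character of ${}^LM$ that is trivial on $1\rtimes\Fr$. Up to $\widehat T$-conjugacy, the parameters satisfying (i) and (ii) form a torsor under the torus with character group $X_*(S)^{\Fr}=X_*(A_M)$. So $\varphi_\Sigma$ exists and is unique up to conjugacy.

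This is the parametrization of DeBacker and Reeder \cite{DR}, who assume that $\theta$ is in general position; see \cite{Kaletha} for non-singular $\theta$. For $\GL_n$ it agrees with the local Langlands correspondence. Indeed, the two agree on inertia \cite[Appendix]{SilbergerZink}, and an irreducible tame representation is determined by its restriction to $I$ and its determinant.

The construction is compatible with pull back under a homomorphism of pinned groups that induces an isomorphism of adjoint groups, because Deligne-Lusztig characters are. Pulling back $(S,\theta,\omega)$ replaces $\Sigma$ by the $\psi$-generic summand of its pull back, and replaces $\varphi$ by its image under the dual homomorphism. If the homomorphism is an embedding, every triple is a pull back, since $\theta$ and $\omega$ can be extended. If it comes from a homomorphism of the ambient groups $G$ of the same kind, then $r\circ\varphi$ is unchanged, and so is $C(s,\Sigma)$, by \eqref{eq:integral}.

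\begin{theorem}\label{thm:padic}
Let $\Sigma=\Sigma(\sigma,\omega)$ and $\varphi=\varphi_\Sigma$. Then for every $j$,
$$L(s,\Sigma,r_j)=L(s,r_j\circ\varphi),\qquad\gamma(s,\Sigma,r_j,\psi)=\gamma(s,r_j\circ\varphi,\psi).$$
Consequently $\epsilon(s,\Sigma,r_j,\psi)=\epsilon(s,r_j\circ\varphi,\psi)$.
\end{theorem}

\begin{proof}
If the $L$-factors agree, then by (S3) the ratio of the gamma factors is a monomial in $q^{-s}$. By Proposition \ref{prop:limit}, this monomial is $1$. So it suffices to compare the $L$-factors.

\emph{Step 1: the degrees.} The function $\gamma(s,\Sigma,r_j,\psi)$ has a finite non-zero limit as $\mathrm{Re}\,s\to+\infty$. In (S3) this forces $m=-D_j$, and the limit then has absolute value $q^{D_j/2}$. By Proposition \ref{prop:limit} and \eqref{eq:deligne}, the same absolute value is $q^{\frac12\dim V_j^I}$. Thus
\begin{equation}\label{eq:degree}
D_j=\dim V_j^I.
\end{equation}
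By (S2) and induction on $l$, we may assume that the $L$-factors agree for $j\geq2$. If $V_1^I=0$, we are done by \eqref{eq:degree}. Assume that $V_1^I\neq0$. It remains to prove that $Q(s)$ is equal to
$$Q_\varphi(s)=\prod_jL(js,r_j\circ\varphi)^{-1}.$$
By (S1) and (S3), $Q$ is determined by the zeros of $C(s,\Sigma)$ on the imaginary axis.

\emph{Step 2: the root system of $\theta$.} Let $R$ be the set of roots $\alpha$ of $S$ in $G$ with $\theta_{\alpha^\vee}=1$. Its coroots form a closed, Frobenius stable subsystem, which is the root system of a connected reductive subgroup $\widehat H\supset\widehat T$ of $\widehat G$. By Lemma \ref{lem:nonsingular}, $R$ contains no root of $M$. So $R^+=R\cap\Phi(N,S)$ is a Frobenius stable positive system. Let $\Delta$ be its base, and put $D=|\Delta|$.

The sums over the Frobenius orbits in $\Delta^\vee$ are linearly independent. They lie in the intersection of $X_*(A_M)$ with the span of the coroots, which has rank one. Hence $\Delta$ is a single orbit, and $R$ is of type $A_1^D$ or $A_2^{D/2}$. Since $V_1^I\neq0$, the elements of $\Delta^\vee$ have degree $1$.

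Let $\eta$ be the adjoint coweight that takes the value $0$ on the simple roots in $M$ and $1$ on the other simple roots. Put
$$\xi=\sum_{\alpha\in R^+}\alpha^\vee\in X_*(A_M).$$
Then $\xi$ is a positive integer multiple of $\eta$, and $\langle\alpha,\xi\rangle=2$ for $\alpha\in\Delta$. So $\xi=2\eta$ or $\xi=\eta$.

\emph{Step 3: the case $\xi=2\eta$.} Replace $G$ by $G\rtimes\Gm$, where $\Gm$ acts through $\eta$. This replaces $M$ by $M\times\Gm$ and $\Sigma$ by $\Sigma\otimes1$, and it changes neither $Q$ nor $Q_\varphi$. The new factor is a cocharacter $\nu\in X_*(A_M)$ that lifts $\eta$. If $w$ normalizes $M$, then $w\eta=-\eta$, and so
$$\nu-w\nu=2\eta=\xi.$$
Let $\omega_s$ and $\varphi_s$ be the twists of $\omega$ and $\varphi$ that correspond to $\Sigma_s$, and put
$$x(s)=\omega_s(\xi(\varpi))=\xi(\varphi_s(\Fr)).$$
This is a monomial in $q^{-s}$ of degree $\langle\widetilde\alpha,\xi\rangle=\sum_jj\dim V_j^I$. We will show that $Q=1-x=Q_\varphi$.

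If $Q(s)=0$, then $\omega_s$ is fixed by $w$ by (S4), and so $x(s)=1$. As a polynomial in $q^{-s}$, $Q$ has simple roots and constant term $1$. By \eqref{eq:degree} it has the same degree as $x$. Therefore $Q=1-x$.

The element $\varphi_s(\Fr)$ permutes the $D$ simple root spaces of $\widehat H$ cyclically. Its $D$-th power acts on each of them by the same scalar $y(s)=y(0)q^{-Ds}$. In type $A_1^D$ we get $Q_\varphi=1-y$. In type $A_2^{D/2}$, the element $\varphi_s(\Fr)^{D/2}$ exchanges the two simple root spaces of each component, so it acts on their bracket by $-y$. In that case $Q_\varphi=(1-y)(1+y)$. In both cases $Q_\varphi=1-cx$ for a constant $c$.

To find $c$, choose $s$ with $y(s)=1$. Then $\varphi_s(\Fr)$ fixes a sum $e$ of non-zero vectors, one from each simple root space of $\widehat H$. It also fixes $h=\sum_{\alpha\in R^+}\alpha\in X_*(\widehat T)$. So it centralizes the principal $\SL_2\to\widehat H$ determined by $e$ and $h$. Let $g$ be the image of the Weyl element of this $\SL_2$.

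Being fixed by Frobenius, $h$ is a positive multiple of $\widetilde\alpha$. Since $g$ sends $h$ to $-h$, it normalizes $\widehat M$ and sends $\widehat P$ to its opposite. Hence $w$ normalizes $M$, and $g\in\widehat M\widehat w$, where $\widehat w\in\widehat G$ is the lift of $w$ defined by the pinning. As $\widehat w$ is fixed by $\Fr$, conjugation by $g$ carries the character $\nu$ of ${}^LM$ to $w\nu$. But $g$ commutes with $\varphi_s(\Fr)$, so $x(s)=(\nu-w\nu)(\varphi_s(\Fr))=1$. Since $Q_\varphi(s)=0$, we get $c=1$.

\emph{Step 4: the case $\xi=\eta$.} Here $R$ is of type $A_1^D$, because in the other case $\xi$ is divisible by $2$ in the coroot lattice. For $\alpha\in\Delta$ we have $\langle\alpha,\eta\rangle=2$, while $\alpha^\vee$ has degree $1$. Let $\alpha_0$ be a simple root outside $M$ in the same component as $\alpha$. The degree of $\alpha^\vee$ is $\langle\alpha,\eta\rangle|\alpha_0|^2/|\alpha|^2$, so $|\alpha|^2=2|\alpha_0|^2$. The component is thus of type $B$, $C$ or $F_4$, with $\alpha$ long and $\alpha_0$ short.

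We pull back to the simply connected cover of the derived group and discard the simple factors contained in $M$. What is left is a restriction of scalars of a split group from an unramified extension of $K$. The zeros of the local coefficient do not depend on which of the two fields is taken as the base, and Artin $L$-factors are inductive. So we may assume that $G$ is split and almost simple.

In type $B_n$, the root $\alpha_0$ is the unique short simple root. We pass to $G=\mathrm{GSpin}_{2n+1}$. Then $M=\GL_n\times\GL_1$, and $r=r_1$ is the twisted symmetric square. In this case the equality of $L$-factors is known \cite{Henniart,She}.

In types $C_n$ and $F_4$, the sum of two orthogonal short coroots is a coroot. Since $R^\vee$ is closed and of type $A_1^D$, this forces $D=1$. Then $\alpha^\vee=\eta$ is dominant, so $\alpha$ is the highest root. In $F_4$ the highest root is orthogonal to the short simple roots, which contradicts $\langle\alpha_0,\eta\rangle=1$. We are left with
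$$G=\Sp_{2n+2},\qquad M=\GL_1\times\Sp_{2n},\qquad\Sigma=\kappa\otimes\Sigma_0,$$
where $\kappa$ is an unramified character.

\emph{Step 5: the symplectic case.} View $\varphi_0=\varphi_{\Sigma_0}$ as a representation of dimension $2n+1$ with trivial determinant. By \cite[Section 7]{CKPS}, the generic supercuspidal representation $\Sigma_0$ has a functorial lift to $\GL_{2n+1}(K)$. The parameter $\varphi_1$ of this lift is a sum of irreducible self dual representations of $W_K$, it has trivial determinant, and
$$L(s,\Pi\times\Sigma_0)=L(s,\varphi_\Pi\otimes\varphi_1)$$
for every supercuspidal representation $\Pi$ of every $\GL_a(K)$. It suffices to prove that $\varphi_1\cong\varphi_0$.

Write $\varphi_0=\kappa_0\oplus\rho$, where $\kappa_0$ is the zero weight space. The other weights are coroots of $\Sp_{2n}$, so $\rho^I=0$ by Lemma \ref{lem:nonsingular}. Let $\rho'$ be an irreducible constituent of $\rho$, and let $\Pi$ be the level zero supercuspidal representation of $\GL_a(K)$ with parameter $\rho'^\vee$.

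Consider $\Pi\otimes\Sigma_0$ on the Levi subgroup $\GL_a\times\Sp_{2n}$ of $\Sp_{2a+2n}$. Here $r_2$ is the exterior square, for which the $L$-factors agree by \cite{Henniart}, and $r_j=0$ for $j>2$. So Steps 1 to 3 apply to this pair without the induction hypothesis. Since $\Pi$ is not an unramified character, the argument for type $C$ in Step 4 shows that the case $\xi=\eta$ does not arise. We conclude that
$$L(s,\rho'^\vee\otimes\varphi_1)=L(s,\rho'^\vee\otimes\varphi_0).$$
Comparing the orders of the poles at $s=0$, we see that $\rho'$ has the same multiplicity in $\varphi_1$ and in $\varphi_0$. Hence $\varphi_1=\kappa_1\oplus\rho$ for some character $\kappa_1$. Both determinants are trivial, so $\kappa_1=\kappa_0$.
\end{proof}

We end with the exterior cube. For $n=6,7,8$, the split simply connected group of type $E_n$ has a maximal Levi subgroup $M$ with derived group $\SL_n$. There is a homomorphism $M\to\GL_n$, equal to the identity on $\SL_n$, under whose dual $r_1$ pulls back to $\wedge^3$. The Langlands-Shahidi exterior cube factors of a generic representation of $\GL_n(K)$ are defined as the $r_1$-factors of the generic summand of its pull back to $M(K)$, see \cite{Shahidi12}.

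\begin{corollary}
Let $n\in\{6,7,8\}$, and let $\Pi$ be a level zero supercuspidal representation of $\GL_n(K)$ with Langlands parameter $\varphi_\Pi$. Then
$$\gamma(s,\Pi,\wedge^3,\psi)=\gamma(s,\wedge^3\varphi_\Pi,\psi),\qquad\epsilon(s,\Pi,\wedge^3,\psi)=\epsilon(s,\wedge^3\varphi_\Pi,\psi).$$
\end{corollary}

\begin{proof}
An unramified twist of $\Pi$ shifts $s$ in the same way on both sides, so we may assume that $\Pi$ is unitary. The generic summand of the pull back of $\Pi$ is then of the form $\Sigma(\sigma,\omega)$, and its parameter is the image of $\varphi_\Pi$. Apply Theorem \ref{thm:padic} with $j=1$.
\end{proof}

\end{document}
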